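# Bond chaos in the Sherrington–Kirkpatrick model: sharp asymptotics and the crossover function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Sherrington–Kirkpatrick spin glasses whose bonds are a distance $\epsilon$ apart have overlap $q$ with probability $e^{-NI}$ in a typical sample. We prove sharp asymptotics for the cost $I$ in the full model, at every positive temperature below the critical one. Its leading term is expressed through the Parisi measure, both for $\epsilon\to0$ at fixed $q<q_{\rm EA}$ and for $q\to0$ at fixed $\epsilon$. When both variables are small, $I$ has the form $\epsilon^5\mathcal J(q/\epsilon)$ up to explicit scale factors. We determine the function $\mathcal J$, which does not depend on the temperature.

## 1. Introduction

The equilibrium states of a spin glass are fragile: a slight change of the bonds replaces them by unrelated ones [1]. In mean-field models this is quantified by the free energy needed to hold the original and the perturbed system at overlap $q$ [2, 3]. Aspelmeier [4] calculated this cost for the Sherrington–Kirkpatrick (SK) model, using replicas and a free energy truncated near the critical temperature. He found the laws $c_1\epsilon^2q^3$ and $c_2\epsilon^3q^2$ in opposite limits. The crossover between them was left open, as was the coefficient $f(\epsilon)$ of $q^2$ for general $\epsilon$. Related replica calculations are due to Kondor [5] and to Parisi and Rizzo [6].

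Rigorous work has established that chaos occurs. Chatterjee [7] proved that the overlap tends to zero, and Chen [8, 9] obtained exponential bounds. Recently Lopatto [10] determined the structure of the Parisi measure, and Aronow and Lopatto [11] proved temperature chaos. As far as we know, not even the order of magnitude of the cost of bond chaos has been proved.

Here we prove bounds that match, including their constants, throughout the low temperature phase. One side uses the Guerra–Talagrand inequality [9, 12]. The other extends the incremental constructions of [13–15] to two correlated Hamiltonians and combines them with the generalized TAP free energy [16]. The resulting theorem (Sec. 4.4) gives $f(\epsilon)$ and the whole crossover. It also corrects the value of $c_1$ and the range of the cubic law.

Sec. 2 introduces the model and the facts we need about it. Sec. 3 derives general bounds on the overlap distribution, and Sec. 4 evaluates them in three limits. Sec. 5 concludes.

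## 2. Model

Let $A^1,A'$ be independent symmetric $N\times N$ matrices with independent centred Gaussian entries of variance $(1+\delta_{ij})/N$. Set $A^2=(A^1+\epsilon A')/\sqrt{1+\epsilon^2}$ with $0<\epsilon<\infty$. Copy $a=1,2$ gives $\sigma\in\{\pm1\}^N$ the weight $e^{H^a(\sigma)}$. We write
$$H^a(\sigma)=\tfrac\beta2\,\sigma\cdot A^a\sigma,\qquad R(\sigma,\tau)=\frac{\sigma\cdot\tau}N,\qquad \rho=\frac1{\sqrt{1+\epsilon^2}},\qquad t=1-\rho, \tag{1}$$
and $\rho_{11}=\rho_{22}=1$, $\rho_{12}=\rho_{21}=\rho$. Throughout, $\beta>1$ is fixed and $K$ denotes constants. "With high probability" refers to $N\to\infty$.

For a distribution function $\zeta$ on $[0,1]$, let $\Phi^\zeta$ solve
$$\Phi_s=-\tfrac{\beta^2}2(\Phi_{xx}+\zeta\Phi_x^2),\qquad \Phi(1,x)=\log2\cosh x. \tag{2}$$
By the Parisi formula [12], $N^{-1}E\log\sum_\sigma e^{H^a(\sigma)}$ tends to
$$F=\min_\zeta\Big[\Phi^\zeta(0,0)-\tfrac{\beta^2}2\int_0^1s\zeta\,ds\Big].$$
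Let $m$ be the minimizer and $\Phi=\Phi^m$. The *Parisi processes driven by* a Brownian motion $W$ are
$$dX=\beta^2m\,\Phi_x(s,X)\,ds+\beta\,dW,\quad X_0=0,\qquad M=\Phi_x(s,X),\qquad C=\Phi_{xx}(s,X).$$

We use the following known facts [9, 10, 17]. The function $\Phi$ is even in $x$, its $x$-derivatives of positive order are bounded and continuous, and $0<\Phi_{xx}\le1$. With $\Gamma(s)=EM_s^2$,
$$dM=\beta C\,dW,\qquad dC=-\beta^2mC^2ds+\beta\Phi_{xxx}\,dW, \tag{3}$$
$$\int_0^1(\zeta-m)(\Gamma-s)\,ds\ge0\quad\text{for every }\zeta. \tag{4}$$
By [10], the measure $dm$ has support $[0,q_*]$, where $q_*=q_{\rm EA}\in(0,1)$. Moreover $m(0)=0$, $m$ is smooth on $[0,q_*)$, and on that interval
$$\Gamma(s)=s,\qquad \beta^2EC_s^2=1,\qquad m(s)=\frac{E\,\Phi_{xxx}(s,X_s)^2}{2EC_s^3}. \tag{5}$$
For $s\ge q_*$ we have $\Phi=\log2\cosh x+\beta^2(1-s)/2$. Hence (3) and (5) give
$$EC_s=\chi(s):=\int_s^1m\quad(s\le q_*),\qquad \chi(0)=1/\beta. \tag{6}$$

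Two further properties are needed. First, the Feynman–Kac formula gives
$$\Phi_{xx}(s,x)=E_{s,x}\big[C_1e^{\beta^2\int_s^1mC}\big],\qquad \Phi_{xxx}(s,x)=-2E_{s,x}\big[M_1C_1e^{3\beta^2\int_s^1mC}\big],$$
so $|\Phi_{xxx}|\le K\Phi_{xx}$. Define $c$ by $c(s,\Phi_x)=\Phi_{xx}$, and $c^\zeta$ likewise. Then $c(s,\cdot)$, extended by zero outside $(-1,1)$, is uniformly Lipschitz.

Second, $\Phi_{xxx}$ solves a linear parabolic equation with bounded coefficients, vanishes at $x=0$, and is negative for $s=1$, $x>0$. The maximum principle and Hopf's lemma give $\Phi_{xxxx}(0,0)<0$. Letting $s\to0$ in (5), we obtain
$$y:=\beta m'(0)=\tfrac12\beta^6\,\Phi_{xxxx}(0,0)^2>0. \tag{7}$$

## 3. Probability distribution of the overlap

Let $Z(q,\delta)$ be the sum of $e^{H^1(\sigma)+H^2(\tau)}$ over $|R(\sigma,\tau)-q|\le\delta$. The cost, called $\beta f_\epsilon(q)-\beta f_0$ in [4], is
$$I(t,q)=2F-\lim_{\delta\to0}\lim_{N\to\infty}\frac1NE\log Z(q,\delta). \tag{8}$$
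All our estimates hold with either $\limsup$ or $\liminf$ as the inner limit. By Gaussian concentration, $I$ is the exponential decay rate of the Gibbs probability of overlap $q$ in a typical sample. It is even in $q$, so we take $q>0$.

### 3.1. An identity for martingales

Let $B$ be a multidimensional Brownian motion. A *trial pair* consists of processes $d\alpha=g\cdot dB$ and $dW=w\cdot dB$ on $[0,1]$, started at zero, with $g$ bounded, $|w|=1$ and $|\alpha|<1$. The following identity is a form of the control representation of [17] and its martingale versions [15, 18].

The bounded function $\Lambda^\zeta(s,\alpha)=\inf_x[\Phi^\zeta(s,x)-\alpha x]$ satisfies
$$\Lambda^\zeta_{\alpha\alpha}=-1/c^\zeta,\qquad \Lambda^\zeta_s=-\tfrac{\beta^2}2(c^\zeta+\zeta\alpha^2).$$
At $s=1$ it is the entropy $S(\alpha)$ of a spin with mean $\alpha$. Itô's formula, with localization, gives
$$E[\Lambda^\zeta(L,\alpha_L)+\beta\alpha_LW_L]=E[S(\alpha_1)+\beta\alpha_1W_1]+E\int_L^1\Big(\frac{\beta^2}2\zeta\alpha^2+\frac{|g-\beta c^\zeta w|^2}{2c^\zeta}\Big)ds. \tag{9}$$
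For $\zeta=m$ and $L=0$ this reads
$$E[S(\alpha_1)+\beta\alpha_1W_1]+\frac{\beta^2}2\int_0^1m\,(E\alpha_s^2-s)\,ds=F-D,\qquad D:=E\int_0^1\frac{|g-\beta cw|^2}{2c}\,ds. \tag{10}$$
We call $D$ the *deficit* of the pair.

### 3.2. Lower bound on the cost

Take a piecewise continuous distribution function $\zeta$ and a piecewise continuous $\gamma:[0,1]\to[0,1]$. Put $p(s)=\rho^{-1}\int_0^s\gamma$ and $T=\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}$. Let $\Psi$ solve
$$\Psi_s=-\tfrac{\beta^2}2\sum_{a,b}T_{ab}(\Psi_{ab}+\zeta\Psi_a\Psi_b),\qquad \Psi(1,x)=\sum_a\log2\cosh x_a.$$
The two-dimensional Guerra–Talagrand bound [9, 12] is
$$2F-I\le\Psi(0,0)-\beta^2\int_0^1\zeta\,(s+\gamma p)\,ds+\frac{\rho\beta^2}2(q-p(1))^2. \tag{11}$$
It is usually stated for $p(1)=q$, but the same interpolation gives (11). Its derivative is the Gibbs average of
$$\tfrac{\beta^2}4\sum_{a,b}\rho_{ab}\big[(R^{ab}_{11}-\pi_{ab}(1))^2-(R^{ab}_{12}-\pi_{ab}(s))^2\big].$$
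Here $\pi_{aa}=s$ and $\pi_{12}=\pi_{21}=p$. The lower indices of $R$ label two replicas meeting at level $s$ of the cascade. The first squares give the last term of (11) up to $O(\delta)$, and the second squares are dropped.

To evaluate (11), take $dW^a=w_a\cdot dB$ with unit vectors satisfying $w_1\cdot w_2=\gamma$. Solve $dY=\beta^2\zeta T\nabla\Psi\,ds+\beta\,dW$ with $Y_0=0$. Then $\alpha=\nabla\Psi(s,Y)$ is a martingale with $\alpha_0=0$ and $\alpha_1^a=\tanh Y_1^a$, so each $(\alpha^a,W^a)$ is a trial pair. Itô's formula gives
$$\Psi(0,0)=\sum_aE[S(\alpha_1^a)+\beta\alpha_1^aW_1^a]+\tfrac{\beta^2}2\int_0^1\zeta\,E[\alpha\cdot T\alpha]\,ds.$$
Define
$$h(s)=\beta^2\int_s^1(\zeta-m),\qquad k(s)=\beta^2\int_s^1\zeta\gamma.$$
Inserting (10) and integrating by parts, we get, with $D=D_1+D_2$,
$$-I\le-D+E\int_0^1\Big[\frac h2(|g_1|^2+|g_2|^2-2)+k\Big(g_1\cdot g_2-\frac\gamma\rho\Big)\Big]ds+\frac{\rho\beta^2}2(q-p(1))^2. \tag{12}$$

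Assume $\zeta=1$ on $[q_*,1]$. Write $g_a=\beta c_aw_a+n_a$ with $c_a=c(s,\alpha^a)$. Let $C,\tilde C$ be the Parisi processes driven by $W^1,W^2$, and set $\kappa_\gamma=\beta^2EC\tilde C$. Since $c\le1$, we have $E\int|n_a|^2\le2D$. Gronwall's inequality then gives $\|c_1-C\|_2+\|c_2-\tilde C\|_2\le K\sqrt D$ at all times.

Fix $\theta\in(0,\frac12)$ and expand the integrand of (12) in $n_1,n_2$.

- The quadratic terms contribute at most $\theta D/2$, provided $\sup(|h|+k)\le\theta/K$.
- The term linear in $n_1$ is $\beta n_1\cdot(hc_1w_1+kc_2w_2)$. It is at most
$$(1-\theta)\frac{|n_1|^2}{2c_1}+\frac{\beta^2c_1}{2(1-\theta)}|hc_1w_1+kc_2w_2|^2,$$
and similarly for $n_2$.
- In the remaining terms, replace $c_1,c_2$ by $C,\tilde C$. This costs at most $K\mathcal R\sqrt D\le\theta D/2+K\mathcal R^2/\theta$, where $\mathcal R=\int_0^1(|h|+k\gamma+k^2)$.

The deficit now cancels, and $h(\beta^2EC^2-1)=0$ by (5). Therefore
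$$I\ge\int_0^1\Big[k\gamma\Big(\frac1\rho-\kappa_\gamma\Big)-\frac{\beta^2}{1-\theta}E\big(h^2C^3+(2hk\gamma+k^2)C^2\tilde C\big)\Big]ds-\frac{\rho\beta^2}2(q-p(1))^2-\frac{K\mathcal R^2}\theta. \tag{13}$$

### 3.3. Upper bound on the cost

*Constructing magnetizations.* Suppose $\alpha^a,W^a$ are stochastic integrals on $[0,L]$ with bounded integrands, and that
$$d\langle W^a,W^b\rangle=\rho_{ab}\,dE[\alpha^a\alpha^b]. \tag{14}$$
Given $\delta>0$, we will couple the matrices with $N$ independent copies of $B$. The vectors $\boldsymbol\alpha^a$ formed by the $N$ copies of $\alpha_L^a$ will satisfy, with high probability,
$$H^a(\boldsymbol\alpha^a)/N\ge\beta E[\alpha^a_LW^a_L]-\delta. \tag{15}$$

Divide $[0,L]$ into $n$ equal intervals. Let $d_j^a,z_j^a\in\mathbb R^N$ be the increments of the copies of $\alpha^a,W^a$ on interval $j$. Let $\Sigma_j$ be the $2\times2$ covariance of one coordinate of $z_j$. Let $P_j$ project orthogonally to all $d_i^a$ with $i<j$.

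Draw the paths on the first interval independently of the matrices. At step $j$, reveal all four vectors $A^ad_j^b$. Given the earlier steps, the matrices $P_jA^aP_j$ are distributed as compressions of a fresh correlated pair. This is Gaussian conditioning as in [19].

For a fresh pair and fixed vectors $v^a$, the vectors $A^av^a$ have covariance $\rho_{ab}[(v^a\cdot v^b)\mathrm{Id}+v^b(v^a)^{\mathsf T}]/N$. Orthogonality of martingale increments and the law of large numbers give $|P_jd_i^a-d_i^a|=o(\sqrt N)$ for $i\ge j$. By (14), we can therefore write
$$(P_jA^aP_jd_j^a)_{a=1,2}=\Sigma_j^{1/2}U_j+o(\sqrt N),$$
where $U_j$ consists of $N$ independent standard Gaussian pairs, independent of the past.

Set $z_{j+1}=\Sigma_{j+1}^{1/2}U_j$. Using fresh randomness, continue each path according to its conditional law given its past and this increment. By (14), increments of $W$ are Gaussian and independent of the past. So the $N$ paths are independent and have the correct law.

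Since $\|A^a\|=O(1)$, the products $d_i^a\cdot A^ad_j^a$ with $i\ge j$ are $o(N)$ unless $i=j+1$. Thus $H^a(\boldsymbol\alpha^a)/N$ equals $\frac\beta N\sum_jd^a_{j+1}\cdot z^a_{j+1}$ up to an error of at most
$$Kn^{-1/2}\sum_j\|\Sigma_j^{1/2}-\Sigma_{j+1}^{1/2}\|+o(1)\le K\Big(\sum_j\|\Sigma_j-\Sigma_{j+1}\|\Big)^{1/2}+o(1).$$
The last sum vanishes as $n\to\infty$, by continuity of translations in $L^1$. The law of large numbers now proves (15).

*Passing to spins.* For a law $\mu$ on $[-1,1]$ with second moment $L$, define the weakly continuous functional
$$\mathrm{TAP}(\mu)=\inf_\zeta\Big[\int\Lambda^\zeta(L,\cdot)\,d\mu-\tfrac{\beta^2}2\int_L^1s\zeta\,ds\Big].$$
Let $Z_n$ be the sum of $\exp\sum_{j\le n}H(\sigma^j)$ over tuples for which all $R(\sigma^j,\boldsymbol\alpha)$ and $R(\sigma^i,\sigma^j)$, $i\ne j$, lie within $\delta'$ of $R(\boldsymbol\alpha,\boldsymbol\alpha)$. Let $\mu_{\boldsymbol\alpha}$ be the empirical law of the coordinates of $\boldsymbol\alpha$. Theorem 1 of [16] states that, for $n$ large and $\delta'$ small, $(nN)^{-1}\log Z_n$ is arbitrarily close to $H(\boldsymbol\alpha)/N+\mathrm{TAP}(\mu_{\boldsymbol\alpha})$. This holds with high probability, simultaneously for all $\boldsymbol\alpha\in[-1,1]^N$.

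Given a bounded number of vectors $v$ of norm $O(\sqrt N)$, call $\sigma$ good if $|R(\sigma-\boldsymbol\alpha,v)|\le\delta$ for each of them. In a tuple as above, the vectors $\sigma^j-\boldsymbol\alpha$ have mutual overlaps of size at most $3\delta'$. Bessel's inequality shows that all but a fraction $\theta=K(n^{-1}+\delta')/\delta^2$ of the $\sigma^j$ are good. Hence $Z_n\le2^nZ_{\rm good}^{(1-\theta)n}Z_{\rm all}^{\theta n}$. Letting $\theta\to0$ gives
$$\sum_{\sigma\text{ good}}e^{H(\sigma)}\ge\exp\big(H(\boldsymbol\alpha)+N\,\mathrm{TAP}(\mu_{\boldsymbol\alpha})-o(N)\big), \tag{16}$$
uniformly in $\boldsymbol\alpha$ and in the vectors $v$.

Now consider a trial pair with $E\alpha_s^2=\Gamma(s)$ for all $s$, and let $L\le q_*$. Drop the square in (9), then use (4), (5) and (10). The result is
$$\beta E[\alpha_LW_L]+\mathrm{TAP}(\text{law of }\alpha_L)\ge F-D. \tag{17}$$
Take two such pairs satisfying (14) on $[0,L]$. Apply (16) to $\tau$ with $v=\sigma$, and then to $\sigma$ with $v=\boldsymbol\alpha^2$. Together with (15), (17) and concentration of $\log Z(q,\delta)$, this yields
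$$I\big(t,E[\alpha^1_L\alpha^2_L]\big)\le D_1+D_2. \tag{18}$$

## 4. Calculation below the critical temperature

### 4.1. Solution for $\epsilon\to0$ at fixed $q$

In (11), take $\gamma=1$, $\zeta=m/2$ on $[0,\rho q)$, and $\gamma=0$, $\zeta=m$ afterwards. Halving $m$ is the familiar choice of [2, 12]. Then $p(1)=q$ and $\Psi(s,(x,x))=2\Phi(s,x)$, so
$$I(t,q)\ge\frac{\beta^2t}{2\rho}\int_0^{\rho q}s\,m(s)\,ds. \tag{19}$$

To show that this is sharp, fix $q<L<q_*$. Let $B=(B_1,B_2)$, and let $B_1$ drive $M$ and $C$. Take a bounded adapted $f=(f_1,f_2)$ that vanishes after $L$, with $f_1$ odd and $f_2$ even under $B_2\to-B_2$. With $e_\pm=(1,0)\pm\sqrt t f$, solve
$$d\alpha^\pm=\beta\vartheta(s)\,c(s,\alpha^\pm)\,e_\pm\cdot dB,\qquad \vartheta(s)=\frac{\|C_s\|_2}{\|c(s,\alpha^+_s)e_+\|_2}.$$
If $\vartheta$ is clipped to $[\frac12,2]$, the coefficients are Lipschitz in $L^2$ and Picard iteration gives a solution. Gronwall's inequality gives $\|\alpha^\pm-M\|_2+|\vartheta-1|=O(\sqrt t)$, so the clipping is inactive for small $t$. The solution stays in $(-1,1)$ because $c$ is Lipschitz and vanishes at $\pm1$. Reflection of $B_2$ exchanges $\alpha^+$ and $\alpha^-$, so both have second moment $\Gamma$.

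With $c'=\partial_\alpha c(s,M)$, the linearized equation is
$$d\eta=b\cdot dB,\qquad b=\beta(c'\eta+Cf_1,\;Cf_2),\qquad \eta_0=0. \tag{20}$$
Let $r(s)=\|\alpha^+_s-M_s-\sqrt t\,\eta_s\|_2$. By dominated convergence,
$$\beta c(s,\alpha^+)e_+=\beta(C,0)+\sqrt t\,b+O(r)+o(\sqrt t)\quad\text{in }L^2.$$
Parity gives $E[Cb_1]=0$, whence $|\vartheta-1|\le Kr+o(\sqrt t)$. A second use of Gronwall's inequality shows that $r$ and $\vartheta-1$ are $o(\sqrt t)$.

For $s\le L$, the function $p=E[\alpha^+\alpha^-]$ therefore satisfies
$$p'=1-\tfrac12E|g_+-g_-|^2=1-2tE|b|^2+o(t).$$
To meet (14), choose $w_\pm=(\cos\psi,\pm\sin\psi)$, with $\cos2\psi=\rho p'$ up to time $L$ and $\psi=0$ afterwards. On $[0,L]$ we have $\psi=\sqrt t\,\omega+o(\sqrt t)$, where $\omega^2=\frac12+E|b|^2$. Apply (18) at the time when $p$ reaches $q$, which is before $L$ for small $t$:
$$\limsup_{t\to0}\frac{I(t,q)}t\le\mathcal C:=\beta^2E\int_0^LC\,\big[f_1^2+(f_2-\omega)^2\big]ds. \tag{21}$$
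By (20) and Gronwall's inequality, $\mathcal C$ is continuous in $f$ for the norm $(E\int C|f|^2)^{1/2}$. Truncation extends (21) to all $f$ of finite norm with the same parities.

Now take $q'\in(q,q_*)$ and $L=(q+q')/2$. For $s\le L$ set
$$Y_s=E[C_{q'}\mid\mathcal F_s],\qquad \Omega(s)=\frac{s}{2(1-\beta^2EY_s^2)},\qquad \eta_s=\beta Y_s\int_0^s\sqrt{\Omega'}\,dB_2.$$
By (3) and (5),
$$0\le C_s-Y_s\le\beta^2(q'-s)C_s,\qquad 1-\beta^2EY_L^2\ge\beta^4\int_L^{q'}m\,E[C_LC_s^2]\,ds\ge\frac{q'-L}K.$$
Since $EY_s^2$ is nondecreasing, $\Omega$ is finite and increasing on $[0,L]$. Define $f$ from $\eta$ through (20). It has the required parities, and $E\eta_s^2=\Omega-s/2$ shows that $\omega^2=\Omega'$.

The process $\eta^2/C$ has an integrable supremum, since $Y\le C\le1$. By (3), its drift is $\beta^2(m\eta^2+C|f|^2)$. In particular $f$ has finite norm. Using $Cf_2=\omega Y$ and (6), we find
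$$\begin{aligned}\mathcal C&=E\frac{\eta_L^2}{C_L}-\beta^2\int_0^Lm\Big(\Omega-\frac s2\Big)ds+\beta^2\int_0^L\Omega'\,(\chi-2EY_L)\,ds\\&=\frac{\beta^2}2\int_0^Ls\,m\,ds+\beta^2\,\Omega(L)\,E\frac{(C_L-Y_L)^2}{C_L}.\end{aligned}$$
The last term is $O(q'-q)$. Letting $q'\downarrow q$ and recalling (19), we conclude that
$$\lim_{t\to0}\frac{I(t,q)}t=\frac{\beta^2}2\int_0^qs\,m(s)\,ds. \tag{22}$$

### 4.2. Solution for $q\to0$ at fixed $\epsilon$

Put $\Delta=1-\rho\beta^2\chi^2\ge t$, and let a star denote the value at $q_*$. Define
$$V_0=\int_0^{q_*}\frac{2\chi}{\Delta^2}\,ds,\qquad V=\int_0^1\frac{2\chi}{\Delta^2}\,ds=V_0+\frac{\chi_*^2}{\Delta_*}.$$

#### 4.2.1. Lower bound

Let $\lambda=q/V$ and $\zeta=m$. Take $\gamma=2\rho\lambda\chi/\Delta^2$ on $[0,q_*]$. Afterwards take $\gamma$ constant, with $\beta^2\int_{q_*}^1\gamma=\lambda/\Delta_*$. Then
$$h=0,\qquad k=\lambda/\Delta\ \text{ on }[0,q_*],\qquad p(1)-q=\frac\lambda{\rho\beta^2},\qquad \mathcal R=O(\lambda^2).$$
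As $\lambda\to0$, the processes $C$ and $\tilde C$ become independent. Letting $\theta\to0$ afterwards, the leading integrand of (13) on $[0,q_*]$ is $\lambda^2\chi/\Delta^2$. On $[q_*,1]$, by (3), it is the derivative of $\frac12k^2[(EC)^2-1/(\rho\beta^2)]$. Hence
$$I\ge\frac{\lambda^2}2\Big[V_0+\frac1{\rho\beta^2\Delta_*}-\frac1{\rho\beta^2}\Big]+o(\lambda^2)=\frac{q^2}{2V}+o(q^2). \tag{23}$$

#### 4.2.2. Upper bound

Fix $L<L'<q_*$ with $L/q_*$ rational. Each $\alpha^a$ will be the Parisi martingale driven by $\int e_a\cdot dB$, with $|e_a|=1$. Its deficit is then $\frac{\beta^2}2E\int c\,|e_a-w_a|^2$. We run the two copies in three stages, each of which satisfies (14).

In the first stage both copies run on $[0,L]$. Let $C,\tilde C$ be driven by $B_1,B_2$, and set
$$e_1=(\cos\phi_1,\sin\phi_1),\qquad e_2=(\sin\phi_2,\cos\phi_2),$$
$$\phi_1=\frac{\rho\lambda\chi}{\Delta^2}+\frac{\lambda\tilde C}\Delta,\qquad \phi_2=\frac{\rho\lambda\chi}{\Delta^2}+\frac{\lambda C}\Delta.$$
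By (5) and (6), $p=E[\alpha^1\alpha^2]$ satisfies
$$p'=\beta^2E[C\tilde C(\phi_1+\phi_2)]+O(\lambda^2)=2\lambda\chi/\Delta^2+O(\lambda^2).$$
Define $w_1,w_2$ like $e_1,e_2$, but with both angles equal to $\frac12\arcsin(\rho p')=\rho\lambda\chi/\Delta^2+O(\lambda^2)$. This stage produces the overlap $q_1=p(L)$. Its total deficit is $\lambda^2\int_0^L\chi/\Delta^2+o(\lambda^2)$.

In the second stage copy 2 is frozen, while copy 1 runs on to $q_*$ with $e_1=w_1$.

In the third stage copy 1 is frozen, while copy 2 runs from $L$ to $q_*$. Let $B'$ be a new Brownian motion started at time $L$, independent of $W^2$. Define a spin $\sigma$ as the sign of $B'_{q_*}$ plus a shift, chosen so that its conditional mean is $\alpha^1_{q_*}$. Then
$$\sigma-\alpha^1_{q_*}=\int_L^{q_*}j\,dB',\qquad E\int_L^{q_*}j^2ds=\chi_*,$$
and $j$ is bounded on $[L,L']$. Drive $\alpha^2$ by $\cos\phi\,dW^2+\sin\phi\,dB'$, where $\phi=\lambda j/(\beta\Delta_*)$ on $[L,L']$ and $\phi=0$ later. Let $Q=\int_L^{L'}\chi\,Ej^2ds$, evaluated at $\lambda=0$. This stage adds $\lambda^2Q/(2\Delta_*^2)+o(\lambda^2)$ to the deficit, and it produces
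$$q_2:=E[(\sigma-\alpha^1_{q_*})\,\alpha^2_{q_*}]=\lambda Q/\Delta_*+o(\lambda).$$
Beyond $q_*$ both pairs are continued without further deficit. We claim that
$$I(t,q_1+q_2)\le D_1+D_2-\tfrac12\rho\beta^2q_2^2. \tag{24}$$

The proof is a planting argument in the spirit of [20]. Apply the construction behind (15) to the three stages in succession, with the end of the second stage as a mesh point. Let $\mathcal H$ be the information revealed by then, and let $P$ project onto the unexplored subspace. The copies of $B'$ are fresh randomness. Given $\mathcal H$, the spin vector $\sigma$ is therefore independent of the matrices, and it has the product law $\nu$ with mean $\boldsymbol\alpha^1$.

Write $d=\sigma-\boldsymbol\alpha^1$. Let $G_\delta(\sigma)$ be $N^{-1}\log\sum e^{H^2(\tau)}$, where the sum is over
$$|R(\boldsymbol\alpha^1,\tau)-q_1|\le\delta,\qquad |R(d,\tau)-q_2|\le\delta.$$
By (15)–(17), with a fine enough mesh, $G_\delta\ge F-D_2-\delta$ with high probability. So for typical $\mathcal H$ there is a set of $\sigma$, of $\nu$-measure at least $\frac12$, on which this bound has conditional probability at least $\frac12$. All but an exponentially small part of $\nu$ lies within Hamming distance $\delta N/2$ of that set. Gaussian concentration in $A^2$ then gives
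$$\Pr\big(G_{2\delta}(\sigma)<F-D_2-2\delta\mid\mathcal H\big)\le e^{-N/K_\delta}. \tag{25}$$

Let $\mathcal B$ be the good set of (16) for copy 1, with tolerance tending slowly to zero. As the vectors $v$ take $A^1\boldsymbol\alpha^1$, $\operatorname{artanh}\boldsymbol\alpha^1$, and an orthogonal basis of the explored subspace with norms $\sqrt N$. These are all $\mathcal H$-measurable. Put
$$\mathcal L(\sigma)=\exp\big(H^1(Pd)-\beta^2|Pd|^4/4N\big).$$
Expanding $H^1$ around $\boldsymbol\alpha^1$, we have on $\mathcal B$
$$e^{H^1(\sigma)}=\nu(\sigma)\mathcal L(\sigma)\exp\big(H^1(\boldsymbol\alpha^1)+N[ES(M_{q_*})+\beta^2\chi_*^2/4]+o(N)\big).$$
The square bracket is the TAP functional of the law of $M_{q_*}$, because (9) and (4) show that its infimum is attained at $\zeta=m$. Thus (16) gives $\sum_{\mathcal B}\nu\mathcal L\ge e^{-o(N)}$.

Given $\mathcal H$, the variable $\mathcal L(\sigma)$ has mean one. Tilting by it shifts $A^2$ by $\rho\beta(Pd)(Pd)^{\mathsf T}/N$. For $\sigma\in\mathcal B$, this raises $G_{2\delta}$ by at least $\frac12\rho\beta^2q_2^2-K\delta$. By (25) and Markov's inequality, the $\sigma$ with
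$$G_{2\delta}(\sigma)<F-D_2+\tfrac12\rho\beta^2q_2^2-K\delta$$
contribute exponentially little to $\sum_{\mathcal B}\nu\mathcal L$. Sum over the remaining $\sigma$, use (15) and (17) for copy 1, and let $\delta\to0$. This proves (24).

The overlap $q_1+q_2$ is continuous in $\lambda$, so it takes every small positive value. Let $\lambda\to0$, then $L'\uparrow q_*$, and then $L\uparrow q_*$, so that $Q\to\chi_*^2$. The overlap divided by $\lambda$ tends to $V$, and the right side of (24) divided by $\lambda^2$ tends to $V/2$. With (23), we obtain
$$\lim_{q\to0}\frac{I(t,q)}{q^2}=\frac1{2V}. \tag{26}$$

### 4.3. Solution for $q,\epsilon\ll1$

We first expand $\kappa_\gamma$. Write $\bar\gamma(s)=\int_0^s\gamma$. By (5), $1-\kappa_\gamma=\frac{\beta^2}2E(C-\tilde C)^2$. Since $\Phi_{xx}$ is even,
$$C-\tilde C=\tfrac12(X^2-\tilde X^2)\big[\Phi_{xxxx}(0,0)+O(s+X^2+\tilde X^2)\big].$$
The drift of $X$ is odd and Lipschitz, so
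$$X\pm\tilde X=\beta(W^1\pm W^2)+O\big(s\sup_{[0,s]}|W^1\pm W^2|\big).$$
The Gaussian martingales $W^1\pm W^2$ are independent, with variances $2(s\pm\bar\gamma)$. The inequalities of Hölder and Doob, together with (7), give uniformly in $\gamma$
$$1-\kappa_\gamma(s)=y\,(s^2-\bar\gamma^2)\,(1+O(s)). \tag{27}$$

This is comparable to $t$ on the scale $\ell=\sqrt{t/y}$. Set $z=q/\ell$ and $\hat I=I/(\beta t^2\ell)$. For measurable $v:[0,\infty)\to[0,1)$, with $\bar v(u)=\int_0^uv$, define
$$\mathcal E(v)=\frac14\int_0^\infty\frac{v^2}{1-v^2}\,(1+u^2-\bar v^2)^2\,du,\qquad \mathcal J(z)=\inf\{\mathcal E(v):\bar v(\infty)=z\}. \tag{28}$$
We consider sequences $(t,q)\to0$ along which $z\to z_0\in[0,\infty]$.

#### 4.3.1. Upper bound

Let $v$ be supported in $[0,u_0]$, and put $r(s)=v(s/\ell)$. Drive two Parisi martingales by unit vectors $e_1,e_2$ that are symmetric about an axis and satisfy $e_1\cdot e_2=r$. Their covariance grows at rate $r\kappa_r$. To meet (14), take $w_1,w_2$ symmetric about the same axis, with $w_1\cdot w_2=\rho r\kappa_r$. The angle between $e_a$ and $w_a$ is
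$$\tfrac12[\arccos(\rho r\kappa_r)-\arccos r]\le\frac{r\,(t+1-\kappa_r)}{2\sqrt{1-r^2}}.$$
Apply (18) at the time when the covariance reaches $q$. By (27) and $EC\le1/\beta$,
$$\hat I\le(1+K\ell u_0)\,\mathcal E(v)\qquad\text{if }\ell u_0\text{ is small and }z\le(1-K\ell u_0)\,\bar v(\infty). \tag{29}$$

If $0<z_0<\infty$, start from a near minimizer in (28). Raise it slightly on a bounded set where it is bounded away from 1, and then truncate its tail. This gives $\limsup\hat I\le\mathcal J(z_0)$.

If $z_0=0$, multiply $v=\frac{4z}\pi(1+u^2)^{-2}$ by a constant slightly above 1 and truncate it. This gives $\limsup\hat I/z^2\le1/\pi$.

If $z_0=\infty$, fix $1<a'<a$ and let $b(x)=x/(a^2-x^2)$. Take $v(u)=1-z^{-2}b'(u/z)$ for $u\le a'z$. Then $\ell u_0=a'q\to0$, and
$$\frac{\mathcal E(v)}{z^3}\to\frac18\int_0^{a'}\frac{(1+2xb)^2}{b'}\,dx=\frac18\int_0^{a'}(a^2+x^2)\,dx.$$
Letting $a\downarrow1$ gives $\limsup\hat I/z^3\le1/6$.

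#### 4.3.2. Lower bound

For $z_0=\infty$, (19) already gives $\liminf\hat I/z^3\ge1/6$.

Let $0<z_0<\infty$. Suppose $v$ is continuous, with $\sup v<1$, $v=O(u^{-4})$ and $\bar v(\infty)=z_0$. Suppose also that $\xi$ is continuous and increasing, with $\xi(0)=0$ and $0\le u-\xi\le3uv^2$. For $s<\ell u_0$, take $\zeta(s)=m(\ell\xi(s/\ell))$ and take $\gamma(s)$ proportional to $v(s/\ell)$, normalized so that $p(1)=q$. For larger $s$, take $\zeta=m$ and $\gamma=0$. This $\zeta$ is nondecreasing.

We have $\beta^2m(s)\sim\beta ys$, so $h,k=O(t)$ and $\mathcal R^2=O(\ell^6)=o(t^2\ell)$. On $[0,\ell u_0]$, both $\beta^2EC^3$ and $\beta^2EC^2\tilde C$ tend to $1/\beta$. Insert (27) into (13). Letting $t\to0$, then $\theta\to0$ and $u_0\to\infty$, we find
$$\liminf\hat I\ge\int_0^\infty\big[\hat kv(1+u^2-\bar v^2)-\hat h^2-2\hat h\hat kv-\hat k^2\big]du, \tag{30}$$
where $\hat k(u)=\int_u^\infty\xi v$ and $\hat h(u)=\int_u^\infty(\xi(u')-u')\,du'$.

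For $z_0=0$, use the same choice with $\xi=u$ and $v=\frac{4z}\pi(1+u^2)^{-2}$. Now $h=0$, every term of (13) carries a factor $z^2$, and $\hat k=\frac{2z}\pi(1+u^2)^{-1}$. The result is $\liminf\hat I/z^2\ge1/\pi$.

It remains to choose $v$ and $\xi$ for $0<z_0<\infty$. Define
$$\Theta=\frac{1+u^2-\bar v^2}{1-v^2},\qquad \xi=\frac{u+\bar vv^3}{1+3v^2},$$
and solve
$$\Theta v'=-2v\,(2\xi-\bar vv),\qquad v(0)\in(0,1). \tag{31}$$
Since $\bar v\le u$, we have $2\xi-\bar vv\ge2u(1-v)/(1+3v^2)$. The solution therefore decreases, exists for all $u$, and satisfies
$$\frac{v'}v\le-\frac{4u}{1+u^2}\cdot\frac{(1-v)(1-v^2)}{1+3v^2}.$$
This first gives decay as some power of $u$. The last factor is $1-O(v)$, so it then gives $v\le Kv(0)(1+u^2)^{-2}$, locally uniformly for $v(0)\in[0,1)$. Hence $\bar v(\infty)$ is continuous in $v(0)$ and vanishes as $v(0)\to0$. It diverges as $v(0)\to1$, because $v\equiv1$ solves the equation for $v'$. So some $v(0)$ gives $\bar v(\infty)=z_0$.

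The function $\xi$ is admissible, since $0\le u-\xi\le3uv^2$ and
$$\xi'=\frac{1+v^4-3vv'(2\xi-\bar vv)}{1+3v^2}>0.$$
Differentiating $\Theta$ and using (31), we find
$$\Theta'=2\xi-2\bar vv,\qquad(\Theta v)'=-2\xi v,\qquad(\Theta v^2)'=2(\xi-u).$$
Thus $\hat k=\Theta v/2$ and $\hat h=-\Theta v^2/2$. The right side of (30) becomes
$$\tfrac14\int_0^\infty\Theta^2v^2(1-v^2)\,du=\mathcal E(v)\ge\mathcal J(z_0).$$
This matches the upper bound, so $\hat I\to\mathcal J(z_0)$, and the solution of (31) is a minimizer in (28).

These limits hold along every sequence. Given any sequence of values of $z$, we may choose $t$ so small that $\hat I$ is arbitrarily close to $\mathcal J(z)$. It follows that $\mathcal J$ is continuous, with
$$\mathcal J(z)\sim z^2/\pi\quad(z\to0),\qquad \mathcal J(z)\sim z^3/6\quad(z\to\infty). \tag{32}$$
Consequently $\hat I/\mathcal J(z)\to1$ in all three cases.

### 4.4. Probability distribution

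We collect (22), (26) and the result of Sec. 4.3.

**Theorem.** *Let $\beta>1$, and let $m$ be the distribution function of the Parisi measure. Put $\chi(s)=\int_s^1m$, $y=\beta m'(0)>0$ and $t=1-(1+\epsilon^2)^{-1/2}$. The cost (8) has the following asymptotics.*

*(a) For fixed $0<q<q_{\rm EA}$, as $\epsilon\to0$,*
$$I\sim\frac{\beta^2\epsilon^2}4\int_0^qs\,m(s)\,ds.$$

*(b) For fixed $0<\epsilon<\infty$, as $q\to0$,*
$$I\sim f(\epsilon)\,q^2,\qquad\frac1{f(\epsilon)}=4\int_0^1\frac{\chi(s)\,ds}{\big(1-\beta^2\chi(s)^2/\sqrt{1+\epsilon^2}\big)^2}.$$

*(c) As $\epsilon,q\downarrow0$ at any relative speed,*
$$I\sim\frac{\beta\,t^{5/2}}{\sqrt y}\;\mathcal J\Big(q\sqrt{y/t}\Big),$$
*where $\mathcal J$ is given by (28), with minimizer (31) and asymptotics (32).*

In particular,
$$I\sim\begin{cases}c_1\epsilon^2q^3,&\epsilon\ll q\ll1,\\ c_2\epsilon^3q^2,&q\ll\epsilon\ll1,\end{cases}\qquad c_1=\frac{\beta y}{12},\qquad c_2=\frac{\beta\sqrt y}{2\sqrt2\,\pi}.$$

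Near the critical temperature $y\to2$, so $c_2\to1/(2\pi)$, in agreement with [4]. The theorem differs from [4] in three respects.

- The constant $c_1$ tends to $1/6$, twice the value given there. The bound (19) alone excludes the smaller value.
- The cubic law requires $q\gg\epsilon$, rather than $q\gg\epsilon^2$.
- As $\epsilon\to\infty$, $f(\epsilon)$ tends to $\frac12(1-\int s^2dm)^{-1}$, rather than $\frac12$. The value $\frac12$ belongs to the disorder averaged distribution, which is binomial for independent bonds by gauge symmetry.

## 5. Conclusion

We have proved sharp asymptotics for the free energy cost of bond chaos in the SK model at every $\beta>1$. The quadratic and cubic laws are the two ends of one crossover function, and the temperature enters the scaling form only through $\beta$ and the density of the Parisi measure at zero. Each law also extends to finite values of the other variable.

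All results take $N\to\infty$ first and describe typical samples. They do not determine the disorder averaged distribution, to which rare samples contribute, or the regimes in which $\epsilon$ vanishes as a power of $N$.
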